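\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\scr}{s_{\rm crit}}
\newcommand{\eqdefa}{\overset{\rm def}{=}}

\begin{document}

\title[On the logarithmic gain of analyticity]
{On the logarithmic gain of analyticity for semi-linear parabolic
systems: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chemin, Gallagher and Zhang proved that, for a scale-invariant semi-linear
parabolic system, the radius of analyticity of the Kato solution exceeds
$\sqrt t$ by an unbounded logarithmic factor as $t\to0$. We give a short
proof of their theorem, with the same constants. The subcritical and the
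critical statements are both obtained by rescaling one estimate: if a
subcritical norm of the data is at most $ce^{-T}$, then the radius of
analyticity at time $T$ is at least $2T$. Their result on global solutions
of the Navier-Stokes equations follows in the same way.
\end{abstract}

\maketitle

\section{Introduction}

Let $k\ge2$ be an integer and let $\beta\in[0,2[$. This note concerns the
Cauchy problem
\[
{\rm(SP)}\qquad
\partial_tU-\Delta U=P(U),\quad U_{|t=0}=U_0,\qquad
P_j(U)\eqdefa\sum_{\ell\in\N^N,\ |\ell|=k}A_{j,\ell}(D)(U^\ell),
\]
for a function $U=(U_1,\dots,U_N)$ on $\R^+\times\R^d$. Here
$U^\ell=U_1^{\ell_1}\cdots U_N^{\ell_N}$, and the symbols $A_{j,\ell}$ are
homogeneous of degree $\beta$ and bounded on the unit sphere. Solutions are
understood in the sense of Duhamel's formula
\begin{equation}\label{duhamel}
U(t)=e^{t\Delta}U_0+\int_0^te^{\tau\Delta}P(U(t-\tau))\,d\tau .
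\end{equation}
We set
\[
\alpha\eqdefa\frac{2-\beta}{k-1},\qquad \scr\eqdefa\frac d2-\alpha,
\]
and we assume throughout that $\alpha\le d/k$. This covers the
Navier-Stokes equations ($k=2$, $\beta=1$) and the cubic heat equation
($k=3$, $\beta=0$) in $\R^3$. For $s<d/2$ we write $H^s$ for the homogeneous
Sobolev space, with norm $\||\xi|^s\widehat f\|_{L^2}$. If $U$ is a solution,
so is $\lambda^\alpha U(\lambda^2t,\lambda x)$ for every $\lambda>0$, and this
change of scale multiplies the $H^{\scr+\sigma}$ norm of the data by
$\lambda^\sigma$.

The solution we study is the one given by the fixed point method, that is,
the limit of the Picard iterates of \eqref{duhamel}. These iterates do not
depend on the space in which they are estimated, so neither does their
limit. In terms of Kato's norm
\[
\|U\|_{K^p_T}\eqdefa\sup_{0<t\le T}t^{\frac1p}\|U(t)\|_{H^{\scr+\frac2p}},
\]
the classical existence theorem (see \cite{FK,Kato,Weissler}) reads as follows.

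\begin{theo}\label{kato}
Let $0\le\delta<\alpha$ and $U_0\in H^{\scr+\delta}$. The Picard iterates
converge on some interval $]0,T]$ to a solution $U$ of {\rm(SP)} with the
following properties.
\begin{itemize}
\item[(i)] If $\delta>0$, then $U\in C([0,T];H^{\scr+\delta})$.
\item[(ii)] If $\delta=0$ and $\max(k,2/\alpha)<p<\infty$, then
$U\in C(]0,T];H^{\scr+\frac2p})$ and
\begin{equation}\label{katobound}
\|U\|_{K^p_t}\le2\|e^{\tau\Delta}U_0\|_{K^p_t}\qquad\text{for } 0<t\le T .
\end{equation}
The right-hand side is at most $2\|U_0\|_{H^{\scr}}$ and tends to $0$
with~$t$. If $\|U_0\|_{H^{\scr}}$ is small enough, $T$ may be taken
arbitrarily large.
\end{itemize}
\end{theo}

When $U(t)\in H^s$ with $s<d/2$, its radius of analyticity is
\[
R(t)\eqdefa\sup\bigl\{r\ge0\ ;\ e^{r|D|}U(t)\in H^s\bigr\}.
\]
This number does not depend on the choice of such an $s$. By the
Cauchy-Schwarz inequality and Fourier inversion, $U(t)$ extends
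holomorphically to the strip $|\operatorname{Im}z|<R(t)$.

The use of such exponential norms goes back to Foias and Temam \cite{FT}, and
they lead to the bound $R(t)\gtrsim\sqrt t$ (see for instance \cite{LR}).
Herbst and Skibsted \cite{HS} found that for the Navier-Stokes equations this
bound can be improved by a logarithmic factor. Chemin, Gallagher and Zhang
then proved the following theorem for (SP); see \cite[Theorem~1.3]{CGZ}. Our
aim is to give a simpler proof of it.

\begin{theo}\label{main}
Let $U$ be the solution given by Theorem~{\rm\ref{kato}}, with $U_0\neq0$.
\begin{itemize}
\item[(a)] For $0<\delta<\alpha$,
\[
\liminf_{t\to0}\frac{R(t)}
{t^{\frac12}\sqrt{-\log\bigl(t\|U_0\|_{H^{\scr+\delta}}^{2/\delta}\bigr)}}
\ge\sqrt{2\delta}\,.
\]
\item[(b)] For $\delta=0$, $\max(k,2/\alpha)<p<\infty$ and $0<\e<1$,
\[
\liminf_{t\to0}\frac{R(t)}
{t^{\frac12}\sqrt{-\log\|e^{\e\tau\Delta}U_0\|_{K^p_t}}}
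\ge2\sqrt{1-\e}\,.
\]
Consequently $R(t)/\sqrt t$ tends to infinity as $t\to0$.
\end{itemize}
\end{theo}

The proof in \cite{CGZ} works on an approximate system and estimates, in the
time-singular norm $K^p_T$, an exponential weight depending on three
parameters. One of them is a share of the viscosity, set aside to control the
nonlinear term. The parameters are then tuned, and a bootstrap is closed,
separately for (a) and for (b). Three observations allow us to replace all
this by one scalar inequality for the solution itself.
\begin{itemize}
\item By scaling, it is enough to consider the fixed weight $e^{2t|\xi|}$ and
small data, on a long time interval.
\item No viscosity has to be set aside. With this weight the linear flow grows
like $e^t$ and the nonlinear term like $e^{kt}$, and the gap between the two
rates makes the Duhamel integral converge.
\item Critical data need no analytic estimate of their own, because the
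solution lies in a subcritical space at time $\e t$. The factor $1-\e$ in (b)
is the proportion of time that remains.
\end{itemize}
The argument does not use the hypothesis $\alpha>1/k$ of \cite{CGZ}. It also
treats all $\delta\in\,]0,\alpha[$ alike, whereas the choice $p=2/\delta$ made
there is in the range of \cite[Lemma~2.1]{CGZ} only when $\delta<2/k$.

Several ingredients are borrowed. Balancing the growth of an exponential
weight against the smallness of the data is the idea of \cite{HS,CGZ}. A
radius growing linearly in time, with a slope to be optimized, was used by
Doering and Titi \cite{DT}. In this way Biswas, Hudson and Tian
\cite[Theorem~2.2]{BHT} obtain, by an energy estimate, a logarithmic life span
like that of Lemma~\ref{key} below for the periodic Navier-Stokes equations,
but with twice the growth rate needed here. A weight which uses all the
viscosity appears in the work of Li and Zhang \cite{LZ}, where it is combined
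with a decomposition in frequency and time (see Remark~\ref{loglog}).
Truncating a weight to make it bounded is a standard device. Versions of
Theorem~\ref{main} for the Navier-Stokes equations in Lebesgue and Besov
spaces can be found in \cite{HZ,Wang}.

The large time result of \cite{CGZ} follows from the same estimate.

\begin{cor}\label{NS}
If $u\in C([0,\infty[;H^{\frac12}(\R^3))$ solves the incompressible
Navier-Stokes equations, then $R(t)/\sqrt t$ tends to infinity as
$t\to\infty$.
\end{cor}

\section{Proof of Theorem \ref{main}}

Let us fix $\sigma\in\,]0,\alpha[$ and set
\[
s\eqdefa\scr+\sigma,\qquad \gamma\eqdefa2-(k-1)\sigma\in\,]0,2[\,.
\]
Constants depend only on $\sigma$ and on the system. The only outside tool is
the usual product law \cite[Corollary~2.55]{BCD}: if $s_1,s_2<d/2$ and
$s_1+s_2>0$, multiplication is bounded from $H^{s_1}\times H^{s_2}$ to
$H^{s_1+s_2-d/2}$. Since $0<k(\alpha-\sigma)<d$, it can be applied $k-1$ times,
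and it shows that the product of $k$ functions is bounded from $(H^s)^k$ to
$H^{d/2-k(\alpha-\sigma)}=H^{s-\gamma+\beta}$.

Let $w$ be a bounded positive function such that
$w(\xi+\zeta)\le w(\xi)w(\zeta)$. Then $w|\widehat{P(V)}|$ is at most
$C|\xi|^\beta$ times the $k$-fold convolution of $w|\widehat V|$. Hence
\begin{equation}\label{product}
\|w(D)P(V)\|_{H^{s-\gamma}}\le C\|w(D)V\|_{H^s}^k ,
\end{equation}
with $C$ independent of $w$. The theorem rests on the following lemma.

\begin{lemma}\label{key}
There is a constant $c>0$ such that, for any $T>0$ and any solution
$U\in C([0,T];H^s)$ of {\rm(SP)},
\[
\|U_0\|_{H^s}\le ce^{-T}\quad\Longrightarrow\quad R(T)\ge2T .
\]
\end{lemma}

\begin{proof}
For $n\in\N$, the weight $w_t(\xi)\eqdefa e^{2t\min(|\xi|,n)}$ is bounded and
submultiplicative, and
\[
w_\tau(\xi)e^{-\tau|\xi|^2}\le e^{\tau}e^{-\tau(|\xi|-1)^2}.
\]
As $|\xi|^\gamma\le C(1+||\xi|-1|^\gamma)$, the operator
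$w_\tau(D)e^{\tau\Delta}$ has norm at most $e^\tau$ on $H^s$, and at most
$Ce^\tau(1+\tau^{-\gamma/2})$ from $H^{s-\gamma}$ to $H^s$. We apply $w_t(D)$
to \eqref{duhamel}, write $w_t=w_\tau w_{t-\tau}$ and use \eqref{product}. The
continuous function $y(t)\eqdefa\|w_t(D)U(t)\|_{H^s}$ thus satisfies
\begin{equation}\label{scalar}
y(t)\le ce^{t-T}+C\int_0^te^{\tau}(1+\tau^{-\gamma/2})\,y(t-\tau)^k\,d\tau ,
\end{equation}
with $C$ independent of $n$ and $T$. Because $k\ge2$ and $\gamma<2$, the number
\[
M\eqdefa C\int_0^\infty e^{-(k-1)\tau}(1+\tau^{-\gamma/2})\,d\tau
\]
is finite, and we choose $c$ so that $M(2c)^k<c$.

We claim that $y(t)<2ce^{t-T}$ on $[0,T]$. This holds at $t=0$, and at a first
time $t\le T$ of equality, \eqref{scalar} would give
\[
2ce^{t-T}=y(t)\le ce^{t-T}+M(2c)^ke^{k(t-T)}<2ce^{t-T}.
\]
Therefore $y(T)<2c$ for every $n$, and
$\|e^{2T|D|}U(T)\|_{H^s}\le2c$ by monotone convergence.
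\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first rescale the lemma. Let $U\in C([t_0,t_0+h];H^s)$ be a solution, and
let $0<\eta\le c/e$. Then
\begin{equation}\label{radius}
h^{\frac\sigma2}\|U(t_0)\|_{H^s}\le\eta
\quad\Longrightarrow\quad
R(t_0+h)\ge2\sqrt{h\log(c/\eta)}\,.
\end{equation}
Indeed, set $L\eqdefa\log(c/\eta)\ge1$ and $\lambda\eqdefa\sqrt{h/L}$. The
function $\lambda^\alpha U(t_0+\lambda^2t,\lambda x)$ is a solution on $[0,L]$,
and the $H^s$ norm of its data is
\begin{equation}\label{scaled}
\lambda^\sigma\|U(t_0)\|_{H^s}\le L^{-\frac\sigma2}\eta\le ce^{-L}.
\end{equation}
By Lemma~\ref{key}, its radius of analyticity at time $L$ is at least $2L$.
This means that $R(t_0+h)\ge2\lambda L=2\sqrt{hL}$.

\smallskip
\noindent(a) \emph{Subcritical data.} We use \eqref{radius} with
$\sigma=\delta$, $t_0=0$, $h=t$ and
$\eta=t^{\delta/2}\|U_0\|_{H^{\scr+\delta}}$. For small $t$ this gives
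\[
\frac{R(t)^2}{t}\ge
-2\delta\log\bigl(t\|U_0\|_{H^{\scr+\delta}}^{2/\delta}\bigr)+4\log c ,
\]
which implies (a).

\smallskip
\noindent(b) \emph{Critical data.} We take $\sigma=2/p$, $t_0=\e t$ and
$h=(1-\e)t$. By \eqref{katobound},
\[
h^{\frac1p}\|U(\e t)\|_{H^s}
\le2\e^{-\frac1p}\|e^{\tau\Delta}U_0\|_{K^p_{\e t}}
=2\|e^{\e\tau\Delta}U_0\|_{K^p_t},
\]
and this quantity tends to $0$ with $t$. Taking it as $\eta$ in
\eqref{radius}, we get for small $t$
\[
\frac{R(t)^2}{t}\ge
4(1-\e)\Bigl(-\log\|e^{\e\tau\Delta}U_0\|_{K^p_t}+\log\frac c2\Bigr),
\]
which implies (b).
\end{proof}

\begin{rmk}\label{loglog}
Inequality \eqref{scaled} still holds with the larger value
$L=\log(c/\eta)+\frac\sigma2\log\log(c/\eta)$. In case (a), the same proof
therefore yields, for small $t$,
\[
R(t)^2\ge2\delta\,t\bigl(|\log t|+\log|\log t|-K\bigr),
\]
where $K$ depends on $\delta$, on the system and on the norm of $U_0$. The
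second logarithm was obtained in \cite{LZ} for three-dimensional systems of
Navier-Stokes type. The result there is finer, and we do not recover it: the
term $-K$ is replaced by one tending to $+\infty$, and every $\delta>0$ is
allowed for data in inhomogeneous spaces.
\end{rmk}

So that the reader can check the form in which we quoted the existence
theorem, we recall its classical proof, in which analyticity plays no role.

\begin{proof}[Proof of Theorem \ref{kato}]
Take $(\sigma,\kappa)=(\delta,0)$ in case (i) and $(\sigma,\kappa)=(2/p,1/p)$
in case (ii), so that $k\kappa<1$. We work with continuous $H^s$-valued
functions on $[0,T]$ in case (i) and on $]0,T]$ in case (ii), with the norm
$\sup_tt^\kappa\|U(t)\|_{H^s}$. By the product law, the integral in
\eqref{duhamel} comes from a $k$-linear map of norm at most
\[
C\sup_{t\le T}\,t^\kappa\int_0^t\tau^{-\frac\gamma2}(t-\tau)^{-k\kappa}\,d\tau
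=C'\,T^{(k-1)(\frac\sigma2-\kappa)} .
\]
Let $m(T)$ be the norm of $e^{t\Delta}U_0$. Whenever
$T^{\frac\sigma2-\kappa}m(T)$ is small enough, the right-hand side of
\eqref{duhamel} is a contraction of the ball of radius $2m(T)$, and the
iterates converge in this ball. In case (i) the condition holds for small $T$
because $m(T)\le\|U_0\|_{H^s}$. In case (ii),
\[
m(T)\le\bigl\|\min(1,T|\xi|^2)^{\frac1p}|\xi|^{\scr}\widehat U_0\bigr\|_{L^2},
\]
which is at most $\|U_0\|_{H^{\scr}}$ and tends to $0$ with $T$ by dominated
convergence. The same argument applies with any $t\le T$ in place of $T$,
which gives \eqref{katobound}.
\end{proof}

\section{Proof of Corollary \ref{NS}}

After applying the Leray projector, the Navier-Stokes equations take the form
(SP) with $d=3$, $k=2$ and $\alpha=\beta=1$. As in \cite{CGZ}, we use the
following known facts. The solution of Theorem~\ref{kato}\,(ii) is continuous
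with values in $H^{\frac12}$ (see \cite{FK,HS}), and solutions are unique in
that class \cite{Chemin}. Moreover, a global solution in that class satisfies
$\|u(t)\|_{H^{1/2}}\to0$ as $t\to\infty$ \cite[Theorem~2.1]{GIP}.

Hence, for large $t$, the function $u(t/3+\cdot)$ is the global solution given
by Theorem~\ref{kato}\,(ii), with $p=4$, for the small data $u(t/3)$. If
$u(t/3)=0$, then $R(t)=\infty$. Otherwise we use \eqref{katobound} to write
\[
(t/3)^{\frac14}\|u(2t/3)\|_{H^1}\le2\|u(t/3)\|_{H^{\frac12}} ,
\]
and \eqref{radius}, with $\sigma=1/2$, $t_0=2t/3$ and $h=t/3$, gives
\[
\frac{R(t)^2}{t}\ge\frac43\log\frac{c}{2\|u(t/3)\|_{H^{\frac12}}}\,.
\]
The right-hand side tends to infinity with $t$. \qed

\end{document}
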